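\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathbb H^n}

\begin{document}

\title{\bf Hardy spaces for Schr\"odinger operators on the Heisenberg group:
a short proof of the atomic and Riesz characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $L=-\Delta_{\Hn}+V$ on the Heisenberg group of homogeneous dimension
$Q$, with $V\ge0$ in the reverse H\"older class $B_{Q/2}$. Lin, Liu and Liu
characterized the Hardy space $H^1_L$ by atoms and by the Riesz transforms of
$L$, and proved that these transforms are of weak type $(1,1)$. We deduce all
three theorems from their classical counterparts by means of one inequality.
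It compares $e^{-sL}f$ with the heat flow of $f-Pf$, where $P$ is an averaging
operator. Its proof rests on Duhamel's formula and H\"older's inequality, and
needs no fundamental solutions, Fefferman--Phong inequality, local Hardy spaces
or commutator estimates. The argument applies to stratified groups.
\end{abstract}

\section{Introduction}

The $L^p$ theory of Schr\"odinger operators with reverse H\"older potentials
was developed by Shen \cite{Shen} on $\mathbb R^n$, and by Lu \cite{Lu} and
Li \cite{Li} on nilpotent groups. Dziuba\'nski and Zienkiewicz \cite{DZ99}
introduced the corresponding Hardy space on $\mathbb R^n$ and described it by
atoms and by Riesz transforms. Lin, Liu and Liu \cite{LLL} obtained both
descriptions on the Heisenberg group, together with a weak type estimate.
The purpose of this article is to give a short proof of their three main
theorems under the same hypotheses.

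The proof in \cite{LLL} proceeds by localization. Kernel bounds are derived
from Lu's estimates for the fundamental solution of $L+i\tau$, and a theory of
local Hardy spaces is built. A function is then cut into pieces by a smooth
partition of unity adapted to the critical radius $\rho$, and the commutators
of the cutoffs with the semigroup and the Riesz transforms are summed.
On $\mathbb R^n$, the papers \cite{DZ04,DP11} reduce the input of this scheme
to two conditions: the potential is negligible at small times, and the
semigroup loses its mass at large times. They retain the localization, as does
the recent work \cite{Hejna26} on Dunkl operators. Yang and Zhou \cite{YZ} and
Bui, Duong and Ly \cite{BDL} reach the atomic decomposition through general
maximal function theories for Hardy spaces adapted to $\rho$.

We make two simplifications. First, we do not localize the operators. We
subtract from $f$ a sum $Pf$ of bump functions on critical balls, and show that
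the maximal function and Riesz transforms of $f$ relative to $L$ differ from
the classical ones of $f-Pf$ by $O(\|f\|_1)$ in $L^1$. An error of this size
can be summed over any measurable partition. Hence any countable covering by
critical balls will do, and we need neither bounded overlap nor a comparison
of $\rho$ at different points. Second, the loss of mass, which is usually
derived from the Fefferman--Phong inequality (cf.\ \cite{Hejna19}), is obtained
here from one application of H\"older's inequality (Lemma \ref{decay}).

Several ingredients come from earlier work. Subtracting a local average to pass
to $H^1$ is Goldberg's idea \cite{Goldberg}. It is used at unit scale in
\cite[Section 4]{LLL}, and at scale $\rho$, for the grand maximal function, in
\cite{YZ}. For compactly supported potentials, \cite{DZ05,DP10} transfer the
classical theory by a single operator, namely $I-VL^{-1}$. The division of time
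at the critical scale and the use of Duhamel's formula follow
\cite{DZ04,DP11}; for the gradient bounds see also \cite{Hejna26}.
The only results on Hardy spaces that we quote are those for $V=0$, which are
also assumed in \cite{LLL}. The counterexample of \cite{LLL} on $L^p$
boundedness is a separate matter and is not discussed.

Section 2 contains the definitions, the theorems and the classical results we
rely on. Section 3 establishes the loss of mass, and Section 4 the comparison
inequality. The theorems are deduced in Sections 5 and 6, and Section 7 covers
stratified groups.

The letters $C,c$ stand for positive constants which, unless otherwise stated,
depend only on the group, on $V$ and on the exponent of the atoms. We write
$A\sim B$ for $cB\le A\le CB$, where both sides may be infinite. The $L^p$
norm is $\|\cdot\|_p$, and $\|u\|_1=\infty$ for a distribution $u\notin L^1$.
The mean of $w$ over a ball $B$ is $\langle w\rangle_B$.

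\section{Notation and main results}

The Heisenberg group $\Hn$ is $\mathbb R^{2n}\times\mathbb R$ with Lebesgue
measure and the product
\[
(x,t)(x',t')=\Big(x+x',\ t+t'+2\sum_{j=1}^n(x_{n+j}x'_j-x_jx'_{n+j})\Big).
\]
It carries the dilations $\delta_r(x,t)=(rx,r^2t)$ and the norm
$|(x,t)|=(|x|^4+t^2)^{1/4}$. The open ball $B(g,r)$ for the distance
$|g^{-1}h|$ has measure $|B(0,1)|\,r^Q$, where $Q=2n+2$. Let
$X_1,\dots,X_{2n}$ be the left-invariant vector fields which agree with
$\partial/\partial x_j$ at the origin. We put $\nabla=(X_1,\dots,X_{2n})$,
$\Delta_{\Hn}=\sum_jX_j^2$ and
\[
f*k(g)=\int f(h)k(h^{-1}g)\,dh=\int f(gh^{-1})k(h)\,dh .
\]

For $1<q<\infty$, the class $B_q$ consists of the nonnegative
$V\in L^q_{\rm loc}$ such that
$\langle V^q\rangle_B^{1/q}\le C\langle V\rangle_B$ for all balls $B$.
Fix $V\in B_{Q/2}$, $V\not\equiv0$, and let $L=-\Delta_{\Hn}+V$ be the
self-adjoint operator of the closed form $\int(|\nabla u|^2+V|u|^2)$. Set
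\[
T_s=e^{s\Delta_{\Hn}},\qquad T^L_s=e^{-sL},\qquad
Mf=\sup_{s>0}|T_sf|,\qquad M^Lf=\sup_{s>0}|T^L_sf| .
\]
Both semigroups are positive contractions on $L^1$, and Trotter's formula gives
\begin{equation}\label{dom}
|T^L_sf|\le T^L_s|f|\le T_s|f| .
\end{equation}
They map $L^1$ into $L^2$ and are analytic on $L^2$. We may therefore take
their orbits to be continuous in $s>0$ at almost every point, and restrict
suprema to rational $s$.

\begin{definition}
The space $H^1_L$ consists of the $f\in L^1$ for which
$\|f\|_{H^1_L}=\|M^Lf\|_1$ is finite.
\end{definition}

The critical radius is given by
\[
\rho(g)=\sup\{r>0:\ \Phi(g,r)\le1\},\qquad
\Phi(g,r)=r^{2-Q}\int_{B(g,r)}V .
\]
We call $B(g,\rho(g))$ a \emph{critical ball}.

\begin{definition}\label{atom}
For $1<q\le\infty$, an \emph{$H^{1,q}_L$-atom} is a function $a$ for which
there is a ball $B=B(g_0,r)$ such that
\begin{itemize}
\item[(i)] $a$ vanishes outside $B$, and $\|a\|_q\le|B|^{1/q-1}$;
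\item[(ii)] $\int a=0$, or $r\ge\rho(g_0)$.
\end{itemize}
A function with property (i) and integral zero is an \emph{$H^{1,q}$-atom}.
\end{definition}

The following three theorems are Theorems 1--3 of \cite{LLL}.

\begin{theorem}\label{thm1}
Let $1<q\le\infty$. An integrable function $f$ lies in $H^1_L$ exactly when
$f=\sum_k\lambda_ka_k$ with $H^{1,q}_L$-atoms $a_k$ and
$\sum_k|\lambda_k|<\infty$. Every such series converges in $H^1_L$, and
\[
\|f\|_{H^1_L}\sim\inf\sum_k|\lambda_k|,
\]
the infimum being over all these representations.
\end{theorem}

The operator $L$ is injective and $\|\nabla u\|_2\le\|L^{1/2}u\|_2$. Hence the
Riesz transforms $R^L_j=X_jL^{-1/2}$, $1\le j\le 2n$, are contractions on $L^2$.

\begin{theorem}\label{thm2}
Each $R^L_j$ extends from $L^1\cap L^2$ to a bounded operator
$L^1\to L^{1,\infty}$.
\end{theorem}

We shall see that $R^L_j$ also extends continuously from $L^1$ to the space
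$\mathscr D'$ of distributions. This is the meaning of $R^L_jf$ in the next
theorem. Remark \ref{meaning} shows that the extension of Theorem \ref{thm2}
may be used instead.

\begin{theorem}\label{thm3}
An integrable function $f$ lies in $H^1_L$ exactly when all the $R^L_jf$ are
integrable, and
\[
\|f\|_{H^1_L}\sim\|f\|_1+\sum_{j=1}^{2n}\|R^L_jf\|_1 .
\]
\end{theorem}

We take the case $V=0$ as known. Write $R_j=X_j(-\Delta_{\Hn})^{-1/2}$.

\begin{proposition}[Folland--Stein \cite{FS}, Christ--Geller \cite{CG}]
\label{classical}\leavevmode
\begin{itemize}
\item[\rm(a)] For $f\in L^1$ and $1<q\le\infty$, we have
$\|Mf\|_1\sim\inf\sum_k|\lambda_k|$, the infimum being over all
representations $f=\sum_k\lambda_ka_k$ by $H^{1,q}$-atoms.
\item[\rm(b)] The $R_j$ are Calder\'on--Zygmund convolution operators. They
have continuous extensions $L^1\to L^{1,\infty}$ and $L^1\to\mathscr D'$.
\item[\rm(c)] With the latter extension,
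$\|Mf\|_1\sim\|f\|_1+\sum_j\|R_jf\|_1$ for $f\in L^1$.
\end{itemize}
\end{proposition}

\section{Estimates of the semigroups}

We begin with standard facts about the heat kernel (see \cite{FS,VSC}). One
has $T_sf=f*H_s$ with $H_s=s^{-Q/2}H_1\circ\delta_{1/\sqrt s}$, where $H_1$ is
a Schwartz function of integral one and $0\le H_1(g)\le Ce^{-A|g|^2}$ for some
$A>0$. Let $G_\tau$ be convolution on the right with
$\tau^{-Q/2}e^{-A|g|^2/(4\tau)}$. The operators $G_\tau$ are symmetric and
uniformly bounded on $L^1$, and
\begin{equation}\label{heat}
T_s|f|\le C\,G_\tau|f|\quad(\tau\le s\le4\tau),\qquad
\|\nabla T_sf\|_1\le Cs^{-1/2}\|f\|_1 .
\end{equation}
Every Schwartz function $\varphi$ satisfies
\begin{equation}\label{mvt}
\int\big(|\varphi(gh)-\varphi(g)|+|\varphi(hg)-\varphi(g)|\big)\,dg
\le C_\varphi|h| .
\end{equation}
This is trivial for $|h|\ge1$. For $|h|<1$ it follows from the mean value
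theorem \cite[Theorem 1.41]{FS}, applied to $\varphi(g)$ and $\varphi(g^{-1})$.

Next we turn to the potential. For $0<\theta<1$, H\"older's inequality and the
$B_{Q/2}$ condition give
\[
\int_{B(g,r)\setminus B(g,\theta r)}V\le C(1-\theta^Q)^{1-2/Q}\int_{B(g,r)}V .
\]
The factor on the right is at most $1/2$ when $\theta$ is close to $1$, so the
measure $V\,dg$ is doubling. A doubling reverse H\"older weight satisfies the
reverse H\"older inequality with a larger exponent and belongs to some
Muckenhoupt class $A_p$ \cite[Chapter I]{ST}. Explicitly, $V>0$ almost
everywhere, and there are $q_0>Q/2$ and $\eta>0$ such that, for all balls $B$,
\begin{equation}\label{weights}
\langle V^{q_0}\rangle_B\le C\langle V\rangle_B^{q_0},\qquad
\langle V^{-\eta}\rangle_B\le C\langle V\rangle_B^{-\eta}.
\end{equation}
Put $\beta=1-Q/(2q_0)>0$. For $r\le R$, H\"older's inequality and
\eqref{weights} yield
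\begin{equation}\label{growth}
\Phi(g,r)\le Cr^2(R/r)^{Q/q_0}\langle V^{q_0}\rangle_{B(g,R)}^{1/q_0}
\le C(r/R)^{2\beta}\,\Phi(g,R).
\end{equation}
Thus the positive continuous function $\Phi(g,\cdot)$ tends to $0$ at $0$ and
to $\infty$ at $\infty$. Consequently $0<\rho(g)<\infty$,
$\Phi(g,\rho(g))=1$, and $\Phi(g,r)\ge1$ for $r\ge\rho(g)$.

\begin{lemma}\label{potential}
Let $f\ge0$ vanish outside $B(g_0,r)$, with $\|f\|_1=1$.
\begin{itemize}
\item[\rm(a)] If $r=\rho(g_0)$ and $s\le r^2$, then
$\|VG_sf\|_1\le Cs^{-1}(s/r^2)^\beta$.
\item[\rm(b)] If $r\ge\rho(g_0)$ and $s\ge r^2$, then
$\|V^{-\eta}G_sf\|_1\le Cs^\eta(r^2/s)^{\beta\eta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G_s$ is symmetric, it suffices to bound $G_sV(h)$ and $G_s(V^{-\eta})(h)$
for $h\in B(g_0,r)$. For such $h$, doubling gives $\Phi(h,r)\sim\Phi(g_0,r)$.
Let $U_k=B(h,2^k\sqrt s)$. For $w\ge0$,
\[
G_sw(h)\le C\sum_{k\ge0}2^{kQ}e^{-c4^k}\langle w\rangle_{U_k}.
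\]
Moreover $2^{-kQ}\langle V\rangle_{U_0}\le\langle V\rangle_{U_k}
\le C^k\langle V\rangle_{U_0}$, and
$\langle V\rangle_{U_0}\sim s^{-1}\Phi(h,\sqrt s)$. With \eqref{weights}, this
shows that
\[
G_sV(h)\le Cs^{-1}\Phi(h,\sqrt s),\qquad
G_s(V^{-\eta})(h)\le Cs^\eta\,\Phi(h,\sqrt s)^{-\eta}.
\]
By \eqref{growth}, $\Phi(h,\sqrt s)\le C(s/r^2)^\beta$ in case (a), and
$\Phi(h,\sqrt s)\ge c(s/r^2)^\beta$ in case (b).
\end{proof}

The next lemma is the usual Duhamel formula (cf.\ \cite{DZ04}).

\begin{lemma}\label{duhamel}
For $f\in L^1$,
\[
T_sf-T^L_sf=\int_0^sT_{s-\sigma}(VT^L_\sigma f)\,d\sigma
\qquad\text{and}\qquad
\int_0^\infty\|VT^L_\sigma f\|_1\,d\sigma\le\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $0\le f\in C_c$. The identity holds for the bounded potentials $\min(V,k)$.
Their semigroups converge strongly on $L^2$ to $T^L_\sigma$, by monotone
convergence of forms \cite{Simon}. For $\sigma\le s$, all the orbits of $f$ are
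dominated by $T_\sigma f\le Ce^{-c|g|^2}$, with constants depending on $f$ and
$s$. Since $(1+V)e^{-c|g|^2}$ is integrable by doubling, we may let
$k\to\infty$. Integrating the identity over $\Hn$ gives the inequality. Both
assertions extend to $L^1$ by linearity, \eqref{dom} and density.
\end{proof}

In particular $T^L_sf\to f$ in $L^1$ as $s\to0$, whence
\begin{equation}\label{L1}
\|f\|_1\le\|M^Lf\|_1 .
\end{equation}
Lemma \ref{duhamel} and \eqref{heat} also give
\begin{equation}\label{grad}
\|\nabla(T_sf-T^L_sf)\|_1
\le C\int_0^s(s-\sigma)^{-1/2}\|VT^L_\sigma f\|_1\,d\sigma .
\end{equation}

We can now show that mass is lost beyond the critical time.

\begin{lemma}\label{decay}
Let $\varepsilon=\beta\eta/(1+\eta)$. If $f\in L^1$ vanishes outside $B(g_0,r)$
and $r\ge\rho(g_0)$, then
\[
\|T^L_sf\|_1\le C(r^2/s)^\varepsilon\|f\|_1\qquad(s>0).
\]
\end{lemma}

\begin{proof}
We may assume that $f\ge0$, $\|f\|_1=1$ and $s\ge2r^2$. By Lemma \ref{duhamel}
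there is $\sigma\in[s/2,s]$ for which $u=T^L_\sigma f$ satisfies
$\|Vu\|_1\le2/s$. Apply H\"older's inequality to
$u=(Vu)^{\eta/(1+\eta)}(V^{-\eta}u)^{1/(1+\eta)}$. Since $u\le CG_\sigma f$,
Lemma \ref{potential}(b) gives
\[
\|T^L_sf\|_1^{1+\eta}\le\|u\|_1^{1+\eta}
\le\|Vu\|_1^\eta\,\|V^{-\eta}u\|_1\le C(r^2/s)^{\beta\eta}. \qedhere
\]
\end{proof}

\section{Comparison with the heat semigroup}

To treat maximal functions and Riesz transforms together, we attach to a family
of functions $(u_s)_{s>0}$ and an interval $I$ the quantity
\[
N_I(u_s)=\Big\|\sup_{s\in I}|u_s|\Big\|_1
+\int_I\|\nabla u_s\|_1\,\frac{ds}{\sqrt s}.
\]
It is countably subadditive in $I$. It is also countably subadditive in the
family, for series which converge in $L^1$ at each $s$.

\begin{lemma}\label{large}
Let $f\in L^1$ vanish outside $B(g_0,r)$.
\begin{itemize}
\item[\rm(a)] If $r\ge\rho(g_0)$, then $N_{[r^2,\infty)}(T^L_sf)\le C\|f\|_1$.
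\item[\rm(b)] If $\int f=0$, then $N_{[r^2,\infty)}(T_sf)\le C\|f\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\tau>0$ and let $u=T^L_\tau f$. For $2\tau\le s\le4\tau$ we have
$|T^L_sf|=|T^L_{s-\tau}u|\le CG_\tau|u|$. By \eqref{heat}, \eqref{grad},
Fubini's theorem and Lemma \ref{duhamel},
\[
\int_0^{3\tau}\|\nabla T^L_su\|_1\,ds
\le C\sqrt\tau\,\Big(\|u\|_1+\int_0^{3\tau}\|VT^L_\sigma u\|_1\,d\sigma\Big)
\le C\sqrt\tau\,\|u\|_1 .
\]
Therefore
\begin{equation}\label{block}
N_{[2\tau,4\tau]}(T^L_sf)\le C\|T^L_\tau f\|_1 .
\end{equation}
Summing over $\tau=2^{k-1}r^2$, $k\ge0$, and using Lemma \ref{decay}, we get (a).

The proof of \eqref{block} also applies when $V=0$. If $\int f=0$, then
\[
T_\tau f(g)=\int f(g_0h)\big(H_\tau(h^{-1}g_0^{-1}g)-H_\tau(g_0^{-1}g)\big)\,dh,
\]
so $\|T_\tau f\|_1\le Cr\tau^{-1/2}\|f\|_1$ by \eqref{mvt} and scaling. The
same summation gives (b).
\end{proof}

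\begin{lemma}\label{small}
If $f\in L^1$ vanishes outside a critical ball of radius $r$, then
\[
N_{(0,r^2]}(T_sf-T^L_sf)\le C\|f\|_1 .
\]
\end{lemma}

\begin{proof}
We may assume that $f\ge0$ and $\|f\|_1=1$. By \eqref{grad} and Lemma
\ref{potential}(a), the gradient term is at most
\[
Cr^{-2\beta}\int_0^{r^2}\!\int_0^s(s-\sigma)^{-1/2}\sigma^{\beta-1}\,d\sigma\,
\frac{ds}{\sqrt s}\le Cr^{-2\beta}\int_0^{r^2}s^{\beta-1}\,ds\le C .
\]
For the maximal term, let $2\tau\le s\le4\tau\le r^2$ and split the Duhamel
integral at $\sigma=\tau$. By \eqref{dom} and \eqref{heat},
\[
0\le T_sf-T^L_sf\le C\int_0^\tau G_\tau(VG_\sigma f)\,d\sigma
+C\int_0^{3\tau}T_\sigma(VG_\tau f)\,d\sigma .
\]
The right side does not depend on $s$, and its $L^1$ norm is at most
$C(\tau/r^2)^\beta$ by Lemma \ref{potential}(a). Now sum over
$\tau=2^{-k}r^2$, $k\ge2$.
\end{proof}

Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. For
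$B=B(g_0,r)$ put $\phi_B(g)=r^{-Q}\phi(\delta_{1/r}(g_0^{-1}g))$. The last
lemma does not involve $V$.

\begin{lemma}\label{bump}
If $a$ satisfies condition {\rm(i)} of Definition \ref{atom} with
$B=B(g_0,r)$, then $\|\sup_{s\le r^2}T_s|a|\,\|_1\le C$. Moreover,
$N_{(0,r^2]}(T_s\phi_B)\le C$.
\end{lemma}

\begin{proof}
The operator $M$ is dominated by the Hardy--Littlewood maximal operator, so it
is bounded on $L^q$. H\"older's inequality then bounds the integral over
$B(g_0,2r)$. Outside this ball, the estimate $H_s(g)\le C\sqrt s\,|g|^{-Q-1}$
gives $\sup_{s\le r^2}T_s|a|(g)\le Cr|g_0^{-1}g|^{-Q-1}$, whose integral there
is a constant.

This proves the first assertion and bounds the maximal term in the second.
Since $\int\nabla H_s=0$, we have
\[
\nabla T_s\phi_B(g)=\int\big(\phi_B(gh^{-1})-\phi_B(g)\big)\nabla H_s(h)\,dh .
\]
By \eqref{mvt} and scaling,
$\|\nabla T_s\phi_B\|_1\le Cr^{-1}\int|h|\,|\nabla H_s(h)|\,dh\le Cr^{-1}$,
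which bounds the gradient term.
\end{proof}

Critical balls are open and cover $\Hn$, so countably many of them suffice.
Take any such covering $B_1,B_2,\dots$ and define
\[
E_i=B_i\setminus\bigcup_{k<i}B_k,\qquad
Pf=\sum_i\Big(\int_{E_i}f\Big)\phi_{B_i}.
\]
The sets $E_i$ partition $\Hn$, and so $\|Pf\|_1\le\|f\|_1$.

\begin{theorem}\label{comparison}
There is a constant $C$, independent of the covering, such that
\[
N_{(0,\infty)}\big(T^L_sf-T_s(f-Pf)\big)\le C\|f\|_1\qquad(f\in L^1).
\]
\end{theorem}

\begin{proof}
Since $\|f\|_1=\sum_i\|f\chi_{E_i}\|_1$, subadditivity allows us to assume that
$f$ vanishes outside a single $E_i$. Let $r$ be the radius of $B_i$. Then
$Pf=(\int f)\phi_{B_i}$, so $f-Pf$ vanishes outside $B_i$ and has integral zero.
On $[r^2,\infty)$, apply Lemma \ref{large}(a) to $f$ and Lemma \ref{large}(b)
to $f-Pf$. On $(0,r^2]$, write the family as
$(T^L_sf-T_sf)+(\int f)\,T_s\phi_{B_i}$ and apply Lemmas \ref{small} and
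\ref{bump}.
\end{proof}

\section{Proof of the atomic decomposition}

Theorem \ref{comparison} implies $\|M^Lf-M(f-Pf)\|_1\le C\|f\|_1$. In view of
\eqref{L1},
\begin{equation}\label{transfer}
\|M^Lf\|_1\sim\|f\|_1+\|M(f-Pf)\|_1\qquad(f\in L^1),
\end{equation}
with constants independent of the covering.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\in H^1_L$. By \eqref{transfer} and Proposition \ref{classical}(a),
$f-Pf$ is a series of $H^{1,q}$-atoms whose coefficients have $\ell^1$ norm at
most $C\|f\|_{H^1_L}$. These are $H^{1,q}_L$-atoms. So are the $\phi_{B_i}$, up
to a fixed factor, and their coefficients in $Pf$ have $\ell^1$ norm at most
$\|f\|_1\le\|f\|_{H^1_L}$. Adding the two series gives the decomposition.

For the converse, let $a$ be an $H^{1,q}_L$-atom with ball $B(g_0,r)$. If
$r\ge\rho(g_0)$, then \eqref{dom} and Lemmas \ref{bump} and \ref{large}(a) give
\[
\|M^La\|_1\le\Big\|\sup_{s\le r^2}T_s|a|\Big\|_1+N_{[r^2,\infty)}(T^L_sa)\le C .
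\]
If $r<\rho(g_0)$, then $\int a=0$. Choose a covering with
$B_1=B(g_0,\rho(g_0))$. Then $Pa=0$, and $\|M^La\|_1\le C$ by \eqref{transfer}
and Proposition \ref{classical}(a).

Finally, a series $f=\sum_k\lambda_ka_k$ of atoms with summable coefficients
converges in $L^1$. Hence $M^Lf\le\sum_k|\lambda_k|M^La_k$ and
$\|f\|_{H^1_L}\le C\sum_k|\lambda_k|$. The same bound for the tails proves
convergence in $H^1_L$.
\end{proof}

\section{Characterization by Riesz transforms}

By the spectral theorem, for $f\in L^2$,
\[
R^L_jf=\lim_{m\to\infty}\frac1{\sqrt\pi}\int_{1/m}^{m}X_jT^L_sf\,
\frac{ds}{\sqrt s}\qquad\text{in }L^2,
\]
and likewise for $R_j$ and $T_s$. By Theorem \ref{comparison}, the formula
\[
S_jf=\frac1{\sqrt\pi}\int_0^\infty X_j\big(T^L_sf-T_s(f-Pf)\big)\,
\frac{ds}{\sqrt s}
\]
defines a bounded operator on $L^1$. A compact set is covered by finitely many
$B_i$, and hence meets only finitely many $E_i$. Thus $P$ maps $C_c$ into
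$C_c\subset L^2$, and for $f\in C_c$ we obtain
\begin{equation}\label{riesz}
R^L_jf=R_j(f-Pf)+S_jf .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{classical}(b), the right side of \eqref{riesz} is bounded
from $L^1$ to $L^{1,\infty}$. It agrees with $R^L_j$ on $L^1\cap L^2$, because
$C_c$ is dense in that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In the same way, the right side of \eqref{riesz} provides the continuous
extension $R^L_j:L^1\to\mathscr D'$. For $f\in L^1$, we apply \eqref{transfer},
Proposition \ref{classical}(c) and \eqref{riesz} in turn. Since $P$ and $S_j$
are bounded on $L^1$,
\begin{align*}
\|M^Lf\|_1&\sim\|f\|_1+\|M(f-Pf)\|_1\\
&\sim\|f\|_1+\sum_j\|R_j(f-Pf)\|_1\sim\|f\|_1+\sum_j\|R^L_jf\|_1 .
\end{align*}
In particular, these quantities are finite simultaneously.
\end{proof}

\begin{remark}\label{meaning}
Theorem \ref{thm3} also holds when $R^L_j$ denotes the weak type extension. By
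\eqref{riesz}, we need only check Proposition \ref{classical}(c) for the weak
type extension $\widetilde R_j$ of $R_j$. Calder\'on--Zygmund theory gives
$\widetilde R_jf\in L^1$ when $Mf\in L^1$. So it suffices to show that
$\widetilde R_jf$ equals the distribution $R_jf$ whenever $f$ and
$\widetilde R_jf$ are integrable.

Let $f=u_\lambda+b_\lambda$ be the dyadic Calder\'on--Zygmund decomposition at
height $\lambda$, and let $\Omega_\lambda$ be the union of the enlarged bad
cubes. The standard estimates are $\|u_\lambda\|_2^2\le C\lambda\|f\|_1$ and
\[
\lambda|\Omega_\lambda|+\|b_\lambda\|_1
+\int_{\Omega_\lambda^c}|\widetilde R_jb_\lambda|\le C\int_{\Omega_\lambda}|f| .
\]
As $\lambda\to\infty$ we have $|\Omega_\lambda|\to0$, so the right side tends
to zero. Hence $u_\lambda\to f$ in $L^1$, and $R_ju_\lambda\to R_jf$ in
$\mathscr D'$. On the other hand,
\[
\|\widetilde R_jf-R_ju_\lambda\|_1
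\le\int_{\Omega_\lambda^c}|\widetilde R_jb_\lambda|
+\int_{\Omega_\lambda}|\widetilde R_jf|
+|\Omega_\lambda|^{1/2}\|u_\lambda\|_2\longrightarrow0 .
\]
The two limits must coincide.
\end{remark}

\section{Stratified groups}

Let $\mathbb G$ be a stratified group of homogeneous dimension $Q>2$, with a
homogeneous norm satisfying $|gh|\le\gamma(|g|+|h|)$. Let $X_1,\dots,X_d$ be a
basis of the first layer of its Lie algebra, and let $L=-\sum_jX_j^2+V$ with
$0\not\equiv V\in B_{Q/2}$. Then Theorems \ref{thm1}--\ref{comparison} hold on
$\mathbb G$, with $d$ in place of $2n$.

Indeed, we have never used the explicit group law. Proposition
\ref{classical}, the heat kernel bounds, the mean value theorem and
\eqref{weights} hold on $\mathbb G$ by the same references. The constant
$\gamma$ affects only the constants in our estimates, once the ball $B(g_0,2r)$
in the proof of Lemma \ref{bump} is replaced by $B(g_0,2\gamma r)$.

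\end{document}
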